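# A sharp noncommutative Waring–Lagrange theorem for every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler, McCarthy and Young showed that symmetric free holomorphic functions of two noncommuting variables factor, off a singular set, through three polynomials. We prove such a theorem for every finite group $G\subset GL_d(\mathbb C)$, using $N=|G|(d-1)+1$ homogeneous polynomials. For a natural class of domains, the quotient function is freely holomorphic on a freely open set in $N$ variables, and the correspondence is isometric. We show that $N$ cannot be lowered and that the singular set of our map cannot be reduced.

## 1. Introduction

Let $\mathbb M^d=\bigsqcup_n M_n(\mathbb C)^d$. A *basic set* is a set $\{x:\|\delta(x)\|<1\}$, where $\delta$ is a matrix of free polynomials. A *free domain* is a union of basic sets; these are the open sets of the *free topology*. They are unitarily invariant, so we let tuples act on any finite-dimensional Hilbert space. Write $S^{\rm sim}$ for the set of tuples similar to a point of $S$.

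A function $f$ on any subset $S$ of $\mathbb M^d$ is *nc* if $f(x)$ is a matrix of the same size as $x$ and
$$\Lambda x=y\Lambda\ \Longrightarrow\ \Lambda f(x)=f(y)\Lambda\qquad(x,y\in S).$$
Let $H^\infty(S)$ be the algebra of bounded nc functions, with the supremum norm. For a free domain $S$, let $\mathcal O(S)$ be the algebra of nc functions that are locally bounded in the free topology. These are the freely holomorphic, conditionally nc functions of [AMY]; see (F2) below.

Throughout, $d\ge2$ and $G\subset GL_d(\mathbb C)$ is finite. It acts by $(g\cdot x)^r=\sum_k g_{rk}x^k$, and a superscript $G$ denotes invariants. Put
$$N=|G|(d-1)+1,\qquad \tilde x=\bigoplus_{g\in G}g\cdot x.$$
Call a free domain $S$ *$G$-full* if $x\in S$ implies $\tilde x\in S$. Every invariant free domain closed under direct sums is $G$-full.

### Known results

For $G=S_2$, put $u=\frac12(x^1+x^2)$, $v=\frac12(x^1-x^2)$ and $\pi=(u,v^2,vuv)$. Agler, McCarthy and Young [AMY, §10] consider symmetric free domains $S$ such that
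$$x,y\in S\text{ and }\pi(x)\text{ similar to }\pi(y)\ \Longrightarrow\ x\oplus y\in S.\tag{1}$$
They identify $H^\infty(S)^{S_2}$ and $\mathcal O(S)^{S_2}$ with spaces of functions on $\pi(S_o)$, where $S_o=\{x\in S:\sigma(v)\cap\sigma(-v)=\emptyset\}$. Equivalently, these are functions on a two-dimensional Zariski-free manifold contained in $\pi(S_o)$.

Factorizations through infinitely many invariants were obtained by Agler and Young [AY] for $S_2$ on the biball, and by Cushing, Pascoe and Tully-Doyle [CPT] for finite unitary groups on the row ball.

For rational functions, Klep, Pascoe, Podlogar and Volčič [KPPV] treated solvable groups. Derksen and Volčič [DV] then proved that for every $G$ the invariant skew field is free on $N$ rational generators. These algebraic results do not address holomorphic functions, domains or norms.

### New results

Let $U$ be the left regular representation on $\ell^2(G)\otimes\mathbb C^n$, and let $J$ embed $\mathbb C^n$ isometrically as the constant functions.

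**Theorem 1.** There are homogeneous invariant free polynomials $\pi=(\pi_1,\dots,\pi_N)$ of degree at most $2|G|-1$, and a square matrix $H(z)$ with entries in $\{0,1,z_1,\dots,z_N\}$, with the following properties. Put
$$\mathcal U=\{z\in\mathbb M^N:H(z)\text{ is invertible}\},\qquad\mathcal X=\pi^{-1}(\mathcal U).$$
Then $\mathcal X$ is Zariski open and dense in every $M_n^d$.

**(a)** For every invariant free domain $S$, the relation
$$f=F\circ\pi\quad\text{on }S\cap\mathcal X\tag{2}$$
defines an isometric algebra isomorphism $H^\infty(S)^G\cong H^\infty(\pi(S\cap\mathcal X))$.

Now let $S$ be $G$-full. Let $D$ be the set of points of $\mathcal U$ of the form $J^*\pi(X)J$, where $X\in S$ acts on some $\ell^2(G)\otimes\mathbb C^n$ and $U_g^{-1}XU_g=g\cdot X$ for all $g$. Let $D^\circ$ be the free interior of $D$, and put $\Omega=D^{\rm sim}$.

**(b)** $\Omega$ is a free domain in $\mathbb M^N$ containing $\pi(S\cap\mathcal X)$. For every $f\in\mathcal O(S)^G$, exactly one $F\in\mathcal O(\Omega)$ satisfies (2). The functions $F$ that occur are those for which $F\circ\pi$ is bounded near every point of $S$ in the free topology.

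**(c)** The map $f\mapsto F$ gives isometric algebra isomorphisms
$$H^\infty(S)^G\cong H^\infty(D)\cong H^\infty(D^\circ).$$

For $G=S_d$ there are $d!(d-1)+1$ polynomials, and their degrees are at most $d(d-1)+1$.

Say that a tuple of functions $\varphi$ *determines the invariants on $B$* if, for $x,y\in B$, the equality $\varphi(x)=\varphi(y)$ implies that all invariant free polynomials agree at $x$ and $y$. This is necessary for any factorization through $\varphi$, however irregular.

**Theorem 2.** Let $B$ be a nonempty invariant basic set.

**(a)** If $\varphi_1,\dots,\varphi_k\in\mathcal O(B)^G$ determine the invariants on $B$, then $k\ge N$.

**(b)** $\pi$ determines the invariants on $B$ if and only if $B\subset\mathcal X$.

**(c)** If $0\in B$ and $G$ contains a nonscalar matrix, then no finite family in $\mathcal O(B)^G$ determines the invariants on $B$.

The construction also sharpens the theorem of [DV] over $\mathbb C$, by providing polynomial generators.

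**Corollary 3.** The homogeneous polynomials $\pi_1,\dots,\pi_N$ freely generate the skew field of $G$-invariant noncommutative rational functions.

Theorems 1 and 2 improve [AMY] even for $S_2$. There our map is $(u,v^2,vuv)$, and $\mathcal X=\{v\text{ invertible}\}\supset S_o$. Theorem 1(a) dispenses with hypothesis (1). That hypothesis implies $G$-fullness, so Theorem 1(b) shows that the functions of [AMY] extend holomorphically to an open subset of $\mathbb M^3$.

The results also settle the question in [AMY, §9.6] for symmetric free domains $S$ closed under direct sums. All symmetric free holomorphic functions on $S$ factor holomorphically through $\pi$ exactly when $v$ is invertible throughout $S$. Pascoe's example in [AMY] showed failure near $0$.

We use the standard description of equivariant tuples by the McKay quiver, together with Hankel realization in the style of Ho and Kalman [HK]. Our greedy choice of paths parallels the greedy bases of [DV]. Making that choice on both sides is what produces polynomial coordinates. The main analytic tool is Proposition 5.

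## 2. Free domains and similarity

Write $\operatorname{alg}(x)$ for the unital algebra generated by a tuple $x$. We use five elementary facts.

**(F1)** Finite intersections of basic sets are basic. A basic set is open in each $M_n^d$. It is closed under direct sums, restrictions to invariant subspaces, and compressions to their orthogonal complements. Hence $S$ is $G$-full if and only if it is a union of invariant basic sets: if $\tilde x\in B\subset S$, then $x\in\bigcap_g g\cdot B$.

**(F2)** A function on a free domain is nc if it respects direct sums and similarities whenever the points involved lie in the domain. Indeed, suppose $\Lambda x=y\Lambda$. If $x,y$ lie in one basic subset, use that $\left[\begin{smallmatrix}1&\Lambda\\0&1\end{smallmatrix}\right]$ commutes with $y\oplus x$. In general, factor $\Lambda$ as the projection onto $(\ker\Lambda)^\perp$, followed by a similarity and the inclusion of $\operatorname{ran}\Lambda$.

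**(F3)** Functions in $\mathcal O(S)$ are holomorphic on each $S\cap M_n^d$ [AMY, §3].

**(F4)** Let $T$ be a square polynomial matrix. Let $\Phi$ be a matrix of polynomials in $z$ and the entries of $T(z)^{-1}$. Then $\{z:T(z)\text{ is invertible},\ \|\Phi(z)\|<1\}$ is a free domain. Consequently, maps built from such matrices are freely continuous.

To see this, fix $z_0$ in the set. By Cayley–Hamilton there is a polynomial matrix $T'$ with $T'(z_0)=T(z_0)^{-1}$. Form $\Phi'$ by replacing $T^{-1}$ with $T'$. On a fixed bounded basic neighbourhood of $z_0$, the condition $\|1-T'T\|<\varepsilon$ makes $T$ invertible and $\Phi=\Phi'+O(\varepsilon)$. Add the condition $\|\Phi'\|<\|\Phi(z_0)\|+\varepsilon$ and take $\varepsilon$ small.

**(F5)** If $x_1,\dots,x_k$ are irreducible and pairwise nonsimilar, of sizes $n_j$, then $\operatorname{alg}(\bigoplus x_j)=\bigoplus M_{n_j}$. This is the Burnside–Jacobson density theorem.

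The next lemma is a standard stability argument, going back to Kazhdan [Ka] and Johnson [J].

**Lemma 4.** Let the algebra $\mathcal A$ be spanned by a finite group $\Gamma$ of units. Let $\mu:\mathcal A\to M_k$ be unital and linear, with
$$\|\mu(\alpha)\|\le K,\qquad\|\mu(\alpha\beta)-\mu(\alpha)\mu(\beta)\|\le\varepsilon\qquad(\alpha,\beta\in\Gamma).$$
For small $\varepsilon$, there is a unital homomorphism $\rho:\mathcal A\to M_k$ with $\rho-\mu=O(\varepsilon)$ on $\Gamma$. All constants depend only on $K$.

*Proof.* Put $c(\alpha,\beta)=\mu(\alpha\beta)-\mu(\alpha)\mu(\beta)$ and $\psi(\alpha)=|\Gamma|^{-1}\sum_\gamma\mu(\gamma^{-1})c(\gamma,\alpha)$. Then $\psi$ is linear, $\psi(1)=0$, and $\|\psi\|\le K\varepsilon$ on $\Gamma$. We have the identity
$$\mu(\gamma)c(\alpha,\beta)-c(\gamma\alpha,\beta)+c(\gamma,\alpha\beta)-c(\gamma,\alpha)\mu(\beta)=0.$$
Multiply on the left by $\mu(\gamma^{-1})$ and average, substituting $\gamma'=\gamma\alpha$ in the second term. For $\alpha,\beta\in\Gamma$ this gives
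$$\|c(\alpha,\beta)-\mu(\alpha)\psi(\beta)+\psi(\alpha\beta)-\psi(\alpha)\mu(\beta)\|\le2\varepsilon^2.$$
So $\mu+\psi$ satisfies the hypotheses with constants $K(1+\varepsilon)$ and $(2+K^2)\varepsilon^2$. Iteration converges to the required $\rho$. ∎

**Proposition 5.** If $S$ is a free domain, so is $S^{\rm sim}$. Every $f\in\mathcal O(S)$ extends uniquely to an element of $\mathcal O(S^{\rm sim})$.

*Proof.* The formula $f(s^{-1}xs)=s^{-1}f(x)s$ defines the unique nc extension. Both assertions therefore follow from this claim:

> If $y\in M_n^d$ is similar to a point $x$ of a basic set $B$, then every $Y$ in some free neighbourhood of $y$ is similar to a point of $B$, by a similarity of uniformly bounded condition number.

Put $x$ unitarily in block triangular form with irreducible diagonal blocks. Let $b\in B$ be the direct sum of one block from each similarity class. By (F5), $\mathcal A=\operatorname{alg}(b)$ is a direct sum of full matrix algebras. It is spanned by the finite group $\Gamma$ of its signed permutation matrices.

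For every unital $*$-representation $\rho$ of $\mathcal A$, we have $\|\rho(b^r)\|\le\|b^r\|$ and $\|\delta(\rho(b))\|\le\|\delta(b)\|<1$, where $\delta$ defines $B$. Hence there is $\eta>0$ such that every tuple within distance $\eta$ of any such $\rho(b)$ lies in $B$.

The surjection $\operatorname{alg}(y)\to\mathcal A$ sending $y$ to $b$ has a kernel $\mathfrak r$ with $\mathfrak r^n=0$. By Wedderburn's principal theorem it has a unital homomorphic section. Choose free polynomials $\lambda_\alpha$, linear in $\alpha\in\mathcal A$ and with $\lambda_1=1$, such that this section is $\alpha\mapsto\lambda_\alpha(y)$. Put $\nu^r(Y)=Y^r-\lambda_{b^r}(Y)$, so that $\nu^r(y)\in\mathfrak r$.

The following finitely many polynomials vanish at $y$:

- $\lambda_{\alpha\beta}-\lambda_\alpha\lambda_\beta$ for $\alpha,\beta\in\Gamma$;
- all products of $n$ factors of the form $\lambda_{\gamma^{-1}}\nu^r\lambda_\gamma$, with $\gamma\in\Gamma$ and $1\le r\le d$.

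Let $W_\varepsilon$ be the basic neighbourhood of $y$ on which they have norm less than $\varepsilon$ and $\|Y^r\|<\|y^r\|+1$ for all $r$. The constants below are independent of $Y\in W_\varepsilon$ and of its size.

Lemma 4 gives a unital homomorphism $\rho$ with $\rho(\gamma)=\lambda_\gamma(Y)+O(\varepsilon)$. Put $Z^r=Y^r-\rho(b^r)=\nu^r(Y)+O(\varepsilon)$. The indexed family $\mathcal Z=(\rho(\gamma)^{-1}Z^r\rho(\gamma))_{\gamma,r}$ is bounded, and its $n$-fold products are $O(\varepsilon)$. Following Rota's renorming method [R], define
$$|v|_0^2=\frac1{|\Gamma|}\sum_\gamma\|\rho(\gamma)v\|^2,\qquad |v|^2=\sum_{j=0}^{n-1}\eta^{-2j}\sum_{Z_1,\dots,Z_j\in\mathcal Z}|Z_1\cdots Z_jv|_0^2.$$
The Hilbert norm $|\cdot|$ is uniformly equivalent to the original one. It is $\rho(\Gamma)$-invariant, because conjugation permutes $\mathcal Z$. So $\rho$ is a $*$-representation for this norm. For small $\varepsilon$,
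$$|Z^rv|^2\le\eta^2\bigl(|v|^2-|v|_0^2\bigr)+O(\varepsilon^2)|v|_0^2\le\eta^2|v|^2.$$
Thus $Y=\rho(b)+Z$ lies in $B$ with respect to the new inner product. ∎

## 3. Construction of $\pi$

### 3.1 The McKay quiver

Let $W_i$ be the irreducible unitary representations of $G$, with dimensions $m_i$ and with $W_0=\mathbb C$ trivial. Put $V=\mathbb C^d$. Form a quiver whose arrows $a:i\to j$ index a basis $\theta_a=(\theta_a^1,\dots,\theta_a^d)$ of $\operatorname{Hom}_G(W_i,V\otimes W_j)$. Write $a^-=i$ and $a^+=j$. Decomposing $V\otimes W_j$ and $V^*\otimes W_i$ gives
$$\sum_{a^+=j}m_{a^-}=dm_j,\qquad\sum_{a^-=i}m_{a^+}=dm_i.\tag{3}$$

A *representation* $M$ consists of finite-dimensional Hilbert spaces $M_i$ and linear maps $M_a:M_{a^-}\to M_{a^+}$. Morphisms need not be isometric. Paths are written from right to left, and $M_w$ is the product along a path $w$. A *loop* is a path from $0$ to $0$. Define a $d$-tuple by
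$$[M]^r=\sum_a\theta_a^r\otimes M_a\quad\text{on}\quad\bigoplus_iW_i\otimes M_i.$$
Let $U$ denote the action of $G$ on this space. By Schur's lemma, the tuples $[M]$ are exactly the tuples $X$ with $U_g^{-1}XU_g=g\cdot X$. Their equivariant intertwiners are exactly the morphisms of representations.

Say that $M$ *lies in* $S$ if $[M]\in S$. For a basic set, this property passes to direct sums, subrepresentations and quotients.

If $f$ is an invariant nc function defined at $[M]$, then $f([M])$ commutes with $U$. Let $f_0(M)$ be its restriction to the fixed space $M_0$. Every morphism $T:M\to M'$ satisfies
$$T_0f_0(M)=f_0(M')T_0.\tag{4}$$

Fix a unitary $G$-isomorphism $\ell^2(G)\cong\bigoplus W_i\otimes\mathbb C^{m_i}$ sending the normalized constant function to $1\otimes1$. For $x\in M_n^d$ we then have $\tilde x=[L(x)]$, where $L(x)$ has spaces $\mathbb C^{m_i}\otimes\mathbb C^n$. Each map $L_a(x)$ is a fixed matrix of linear forms in $x$. For invariant $f$ we have $f(\tilde x)=1\otimes f(x)$, so
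$$f_0(L(x))=f(x).\tag{5}$$

**Lemma 6.** For each loop $w$, the product $L_w$ is a homogeneous invariant polynomial of degree $|w|$, and $(L_w)_0(M)=M_w$ for all $M$. The $L_w$ span the invariant polynomials.

*Proof.* Composing the $\theta_a$ along a path $w:0\to j$ of length $k$ gives a tensor $\theta_w\in(V^{\otimes k}\otimes W_j)^G$. These tensors form a basis. This follows by induction on $k$, since the $\theta_a$ identify $\bigoplus_{a^+=j}W_{a^-}$ with $V\otimes W_j$.

A homogeneous polynomial $\varphi$ of degree $k$ is a linear functional on $V^{\otimes k}$. The compression of $\varphi([M])$ to $M_0$ is $\sum_w\langle\varphi,\theta_w\rangle M_w$, summed over loops of length $k$. By linear independence, we can choose $\varphi$ so that this equals a prescribed $M_w$. Averaging $\varphi$ over $G$ does not change the compression. By (5), the average is $L_w$. The same formula with $M=L(x)$ proves the spanning assertion. ∎

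### 3.2 Two sets of paths

Choose $\xi\in\mathbb C^d$ with trivial stabilizer. Choose $\ell$ so that polynomials of degree at most $\ell$ give all functions on the orbit $G\xi$. Lagrange interpolation allows $\ell=|G|-1$. For $S_d$ we may take $\ell=d(d-1)/2$, since the commutative monomials with exponents $k_i\le d-i$ span the polynomial ring over the symmetric polynomials.

Applying polynomials of degree at most $\ell$ in $\tilde\xi$ to the constant vector gives all of $\ell^2(G)$. Therefore the columns $L_p(\xi)$, for paths $p:0\to i$ of length at most $\ell$, span $\mathbb C^{m_i}$. Likewise the rows $L_q(\xi)$, for paths $q:i\to0$ of length at most $\ell$, span its dual.

Select bases greedily by length. Start with the empty path at $0$, and extend already selected paths by one arrow whenever this preserves linear independence. By induction, the selected paths of length at most $k$ have the same span as all paths of length at most $k$. We obtain sets $P=\bigsqcup P_i$ and $Q=\bigsqcup Q_i$ of paths of length at most $\ell$ such that:

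- $(L_p(\xi))_{p\in P_i}$ is a basis of $\mathbb C^{m_i}$, and $ap\in P$ implies $p\in P$;
- $(L_q(\xi))_{q\in Q_i}$ is a basis of its dual, and $qa\in Q$ implies $q\in Q$.

In particular $P_0=Q_0=\{\varnothing\}$. Consider the set of loops
$$\Pi=\{qap:\ a\text{ an arrow},\ q\in Q_{a^+},\ p\in P_{a^-}\}.$$

**Lemma 7.** $|\Pi|=N$.

*Proof.* If $ap\in P$, then $a^+\neq0$. So $q=q'b$ for an arrow $b$ and some $q'\in Q$, and we can rewrite $qap$ as $q'b(ap)$. Repeating this, we reach an expression with $ap\notin P$. That expression is unique, since $p$ is then the longest right factor of the loop belonging to $P$.

By (3), there are $dm_j$ pairs $(a,p)$ with $a^+=j$. Exactly $m_j-\delta_{j0}$ of them have $ap\in P$. Hence
$$|\Pi|=\sum_jm_j\bigl((d-1)m_j+\delta_{j0}\bigr)=(d-1)|G|+1.\qquad∎$$

Define
$$\pi=(L_w)_{w\in\Pi}.$$
Its components have degree at most $2\ell+1$, which gives the stated degree bounds.

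### 3.3 Realization

For $z=(z_w)_{w\in\Pi}\in\mathbb M^N$, put $z_\varnothing=1$ and
$$H_i(z)=[z_{qp}]_{q\in Q_i,\,p\in P_i},\qquad K_a(z)=[z_{qap}]_{q\in Q_{a^+},\,p\in P_{a^-}},\qquad H=\bigoplus_iH_i.$$
This makes sense because $qp\in\Pi$ when $i\ne0$, while $H_0=1$. For $z\in\mathcal U$ of size $n$, define a representation $R(z)$ on the spaces $\mathbb C^{P_i}\otimes\mathbb C^n$ by
$$R(z)_a=H_{a^+}(z)^{-1}K_a(z).$$
Put $\iota(z)=[R(z)]$. By (F4), $\mathcal U$ and $\mathcal X$ are free domains, and $\iota:\mathcal U\to\mathbb M^d$ is freely continuous.

For any representation $M$, put $z(M)=(M_w)_{w\in\Pi}=\pi_0(M)$. Let $P_i(M)$ be the block row $(M_p)_{p\in P_i}$ and $Q_i(M)$ the block column $(M_q)_{q\in Q_i}$. Then
$$H_i(z(M))=Q_i(M)P_i(M),\qquad K_a(z(M))=Q_{a^+}(M)M_aP_{a^-}(M).\tag{6}$$
Taking $M=L(\xi)$ shows that $\xi\in\mathcal X$. So $\xi\otimes1_n\in\mathcal X$ for all $n$, and $\mathcal X$ is Zariski open and dense in each $M_n^d$. It is also invariant and closed under direct sums and similarities.

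**Lemma 8.**

(i) $z(R(z))=z$ for every $z\in\mathcal U$.

(ii) Suppose $\dim M_i=m_i\dim M_0$ for all $i$, and $z(M)\in\mathcal U$. Then $(P_i(M))_i$ is an isomorphism $R(z(M))\to M$ that is the identity at $0$. In particular, $R(\pi(x))\cong L(x)$ in this way for $x\in\mathcal X$.

*Proof.* (i) Write $R=R(z)$, and let $e_p$ be the standard block column indexed by $p\in P$. If $ap\in P$, then column $p$ of $K_a$ is column $ap$ of $H_{a^+}$. Thus $R_ae_p=e_{ap}$, and by induction $R_p=e_p$.

If $qa\in Q$, then row $q$ of $H_{a^+}R_a=K_a$ is row $qa$ of $H_{a^-}$. By induction, $R_q$ is row $q$ of $H_i$ for each $q\in Q_i$. Therefore $R_qR_aR_p$ is the $(q,p)$ entry of $K_a$, namely $z_{qap}$.

(ii) The factors of $H_i$ in (6) are square, hence invertible. So $R(z(M))_a=P_{a^+}(M)^{-1}M_aP_{a^-}(M)$. ∎

## 4. Proof of Theorem 1

**Step 1: removable singularities.** Let $S$ be an invariant free domain. Suppose $f\in\mathcal O(S\cap\mathcal X)^G$ is bounded near each point of $S$ in the free topology. By (F3) and Riemann's extension theorem, $f$ extends holomorphically to each $S\cap M_n^d$.

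Approximate by points of $\mathcal X$. This shows that the extension is invariant, has the same local and global bounds, and respects direct sums and similarities. By (F2) it belongs to $\mathcal O(S)^G$.

**Step 2: the quotient function, and part (a).** Let $\widehat S$ be the set of tuples similar to finite direct sums of points of $S$. Extend $f\in\mathcal O(S)^G$ to $\widehat S$ by
$$f\Bigl(s^{-1}\bigl(\textstyle\bigoplus x_j\bigr)s\Bigr)=s^{-1}\bigl(\textstyle\bigoplus f(x_j)\bigr)s.$$
The blocks of an intertwiner between direct sums are intertwiners. Hence this extension is well defined and nc, and it is invariant. Define
$$F(z)=f_0(R(z))\qquad\text{for }z\in\mathcal U\text{ with }\iota(z)\in\widehat S.\tag{7}$$
An intertwiner $\Lambda$ from $z$ to $z'$ gives a morphism $1\otimes\Lambda:R(z)\to R(z')$. So $F$ is nc by (4).

If $x\in S\cap\mathcal X$, then $\tilde x\in\widehat S$. Lemma 8(ii) and (5) give $F(\pi(x))=f_0(L(x))=f(x)$. By density of $\mathcal X$, the supremum of $\|F\|$ on $\pi(S\cap\mathcal X)$ equals that of $\|f\|$ on $S$.

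Conversely, if $F\in H^\infty(\pi(S\cap\mathcal X))$, then Step 1 extends $F\circ\pi$ to an element of $H^\infty(S)^G$. Relation (2) respects sums and products. This proves (a).

**Step 3: interior points of $D$.** From now on $S$ is $G$-full. In quiver language,
$$D=\mathcal U\cap\{z(M):M\text{ lies in }S,\ M_i=\mathbb C^{m_i}\otimes\mathbb C^n\text{ for some }n\}.$$
Taking $M=L(x)$ shows that $\pi(S\cap\mathcal X)\subset D$. We have the following criterion.

> $(*)$ Let $z=z(M)\in D$ be as above. If all block entries of all $P_i(M)$ belong to $\operatorname{alg}(z)$, then $z\in D^\circ$.

To prove it, choose polynomial matrices $T_i$ with $T_i(z)=P_i(M)$ and $T_0=1$. The representation
$$M'_a=T_{a^+}(z')R(z')_aT_{a^-}(z')^{-1}$$
equals $M$ when $z'=z$. By (F4), it is defined and lies in $S$ for all $z'$ in a free neighbourhood of $z$. Lemma 8(i) gives $z(M')=z'$, which proves $(*)$.

**Step 4: $\Omega=\iota^{-1}(S^{\rm sim})=(D^\circ)^{\rm sim}$.** Lemma 8(ii) gives $(D^\circ)^{\rm sim}\subset\Omega\subset\iota^{-1}(S^{\rm sim})$. Conversely, suppose $s\,\iota(z)s^{-1}=y\in S$. Choose an invariant basic set $B$ with $y\in B\subset S$. The map
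$$v\longmapsto(sU_g^{-1}v)_{g\in G}$$
is injective and equivariant, and it intertwines $\iota(z)$ with $\tilde y$. Thus $R(z)$ is isomorphic to a subrepresentation of $L(y)$, which lies in $B$.

Put $z$ in block triangular form with irreducible diagonal blocks $z^{(1)},\dots,z^{(k)}$. These belong to $\mathcal U$, and $R(z)$ is block triangular with diagonal blocks $R(z^{(j)})$. So $R(z^{(j)})$ is isomorphic to a subquotient $M^{(j)}$ of $L(y)$, and $M^{(j)}$ lies in $B$. Use the same $M^{(j)}$ for similar blocks.

Put $M=\bigoplus M^{(j)}$, which lies in $B$. The summands $z(M^{(j)})$ of $z(M)$ are irreducible, and any two are equal or nonsimilar. The block entries of $P_i(M)$ are block diagonal, with equal blocks at equal summands. By (F5) and $(*)$, $z(M)\in D^\circ$.

Now $z(M)$ is similar to $\bigoplus z^{(j)}$. By scaling the off-diagonal blocks of $z$, we see that $z(M)$ is a limit of tuples similar to $z$. One of these tuples lies in $D^\circ$, as required.

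**Step 5: part (b).** By Proposition 5, Step 4 and the continuity of $\iota$, the set $\Omega$ is a free domain and (7) is locally bounded on it. So $F\in\mathcal O(\Omega)$.

For uniqueness, suppose $F\in\mathcal O(\Omega)$ vanishes on $\pi(S\cap\mathcal X)$. Let $z\in\Omega$ satisfy $\iota(z)\in\mathcal X$. Then $\iota(z)$ is similar to some $y\in S\cap\mathcal X$. By Lemma 8(i), $z$ is the restriction of $\pi(\iota(z))$ to an invariant subspace. So there is an injective $\Lambda$ with $\Lambda z=\pi(y)\Lambda$. Then $\Lambda F(z)=F(\pi(y))\Lambda=0$, and $F(z)=0$.

In each size, the condition $\iota(z)\in\mathcal X$ is Zariski open. It holds on $\pi(\mathcal X)$, so it holds on a dense set. By continuity, $F=0$.

The description of the functions $F$ that occur follows from Step 1 and uniqueness.

**Step 6: part (c).** For $z=z(M)\in D$, Lemma 8(ii) gives $F(z)=f_0(M)$. Hence
$$\|F\|_{D^\circ}\le\|F\|_D\le\|f\|_S.\tag{8}$$

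Call $x\in M_n^d$ *general* if it lies in $\mathcal X$, is irreducible, and $(\operatorname{tr}x^r)_r\in\mathbb C^d$ has trivial stabilizer. Since $d\ge2$, each of these conditions is Zariski open and nonempty.

For general $x$, the tuples $g\cdot x$ are pairwise nonsimilar. By (F5), any matrix in $M_n$ is the common value of some polynomial at all the $g\cdot x$. Averaging shows that it is the value at $x$ of an invariant polynomial $\varphi$. But $\varphi(x)=\varphi_0(R(\pi(x)))$, which lies in $\operatorname{alg}(\pi(x))$ by Cayley–Hamilton. Thus $\operatorname{alg}(\pi(x))=M_n$. By $(*)$, $\pi(x)\in D^\circ$ for every general $x\in S$.

Now take $\Phi\in H^\infty(D^\circ)$. By Proposition 5 and Step 4, it extends to an element of $\mathcal O(\Omega)$. The function $\Phi\circ\pi$ is bounded by $\|\Phi\|_{D^\circ}$ at general points of $S$, and so on $S\cap\mathcal X$ by continuity. Step 1 extends it to $f\in H^\infty(S)^G$ with $\|f\|_S\le\|\Phi\|_{D^\circ}$. By uniqueness in (b), the function associated with $f$ is $\Phi$.

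Together with (8), this proves $H^\infty(S)^G\cong H^\infty(D^\circ)$ isometrically. Since $D\subset(D^\circ)^{\rm sim}$, an nc function on $D$ is determined by its restriction to $D^\circ$. The assertion for $D$ follows. ∎

## 5. Proof of Theorem 2

Fix $y\in B\cap\mathcal X$, of size $n$, and put $Y=L(y)$. Call a representation $M$ *reachable* if $M_0$ generates it. All $P_i(Y)$ and $Q_i(Y)$ are invertible, so $Y$ is reachable.

Let $M$ be a nonzero reachable representation lying in $B$. For maps $h_a:M_{a^-}\to Y_{a^+}$, put
$$M^h_a=\begin{bmatrix}Y_a&h_a\\0&M_a\end{bmatrix}.$$
This lies in $B$ for small $h$, and $M^h\cong M^{\tau h}$ for $\tau\ne0$. For $f\in\mathcal O(B)^G$, extended to $B^{\rm sim}$, let $\partial_hf:M_0\to\mathbb C^n$ be the upper right corner of $f_0(M^h)$. It is holomorphic and homogeneous of degree one in $h$, hence linear. For a loop $w$,
$$\partial_hL_w=\sum_{w=w''bw'}Y_{w''}h_bM_{w'},\tag{9}$$
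where the sum runs over the positions of arrows $b$ in $w$.

Let $\mathcal H$ be the space of those $h$ with $Y_qh_a=0$ whenever $qa\in Q$. Since the $Q_i(Y)$ are invertible, $\mathcal H$ is freely parametrized by the remaining maps
$$Y_qh_a:M_{a^-}\to\mathbb C^n\qquad(q\in Q_{a^+},\ qa\notin Q).\tag{10}$$
By (3), there are $(d-1)m_i+\delta_{i0}$ such pairs $(q,a)$ with $a^-=i$. Writing $|M|=\sum m_i\dim M_i$, we get
$$\dim\mathcal H=n\bigl((d-1)|M|+\dim M_0\bigr).$$
Note that if $h\in\mathcal H$ and $w=qw_1$ with $q\in Q$, then the terms of (9) with $b$ inside $q$ vanish, because $w''b\in Q$.

**Lemma 9.** If $\varphi=(\varphi_1,\dots,\varphi_k)$ in $\mathcal O(B)^G$ determines the invariants on $B$, then $h\mapsto\partial_h\varphi$ is injective on $\mathcal H$. Consequently
$$k\ \ge\ 1+(d-1)\frac{|M|}{\dim M_0}.\tag{11}$$

*Proof.* Let $0\ne h\in\mathcal H$. By reachability, there is a shortest path $p$ from $0$ such that $h_aM_p\ne0$ for some arrow $a$. Choose $q\in Q_{a^+}$ with $Y_qh_aM_p\ne0$. In (9) for $w=qap$, the terms inside $q$ vanish, and those inside $p$ vanish by minimality. Hence $\partial_hL_w\ne0$.

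Scale $h$ so that $X=[M^h]\in B$. For every $f\in\mathcal O(B)^G$,
$$f(X)=\begin{bmatrix}1\otimes f(y)&C_f\\0&f([M])\end{bmatrix}$$
with $C_f$ equivariant. Let $e=JJ^*$ be the projection of $\ell^2(G)\otimes\mathbb C^n$ onto the constants. It commutes with $1\otimes f(y)$. By equivariance, $eC_f=0$ if and only if $\partial_hf=0$.

Put $s=(1+\tau e)\oplus1$ and $X'=sXs^{-1}$, with $\tau\ne0$ so small that $X'\in B$. Then
$$f(X')-f(X)=\begin{bmatrix}0&\tau eC_f\\0&0\end{bmatrix}.$$
So $L_w(X')\ne L_w(X)$. By hypothesis $\varphi(X')\ne\varphi(X)$, and therefore $\partial_h\varphi\ne0$. Comparing $\dim\mathcal H$ with $kn\dim M_0$ gives (11). ∎

**Part (a).** Take $M=Y$ in (11).

**Part (b).** If $B\subset\mathcal X$, apply Theorem 1(b). Otherwise take $x\in B\setminus\mathcal X$. By (6), some $P_i(L(x))$ or $Q_i(L(x))$ is singular.

Suppose first that some $P_i(L(x))$ is singular. We claim that there is a reachable $M$ lying in $B$ for which some $P_i(M)$ is not surjective. If $L(x)$ is reachable, take $M=L(x)$. If not, $L(x)$ has a simple quotient $T$ with $T_0=0$, and $T$ lies in $B$. Consider
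$$M_a=\begin{bmatrix}T_a&\kappa_a\\0&Y_a\end{bmatrix}.$$
By (3), the families $\kappa$ form a space of dimension $dn|T|$. The extension splits only when $\kappa_a=c_{a^+}Y_a-T_ac_{a^-}$ for some maps $c_i:Y_i\to T_i$. Such $\kappa$ form a subspace of dimension at most $n|T|$. Since $d\ge2$, there is a nonsplit choice so small that $M$ lies in $B$.

The subrepresentation generated by $M_0$ maps onto $Y$. It meets $T$ nontrivially, since the extension does not split, and so it contains $T$. Thus $M$ is reachable. Moreover $\dim M_i>m_i\dim M_0$ for some $i$, which proves the claim.

Choose one of the parameters (10) with $a^-=i$ to be a nonzero map vanishing on $\operatorname{ran}P_i(M)$, and set the others to zero. This gives $0\neq h\in\mathcal H$ with $h_bM_p=0$ for every arrow $b$ and every $p\in P_{b^-}$. For $w=qap\in\Pi$, the terms of (9) inside $q$ vanish. In every other term $w'\in P$, so that term vanishes too. Thus $\partial_h\pi=0$. By Lemma 9, $\pi$ does not determine the invariants on $B$.

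If some $Q_i(L(x))$ is singular, use the dual argument. Take $M^h$ lower triangular, with $h_a:Y_{a^-}\to M_{a^+}$ and $h_aY_p=0$ whenever $ap\in P$. Replace reachability by the condition that no nonzero subrepresentation vanishes at $0$. Transposing all maps and interchanging $P$ and $Q$ turns each step about representations into the one just given, since (3) is symmetric. In Lemma 9, the same conjugation by $s$ fixes $f(X)$ exactly when $C_fe=0$.

**Part (c).** For nonscalar $G$, the algebra of invariant polynomials is not finitely generated [DF, Kh]. By Lemma 6, it is generated by the $L_w$ for loops $w$ that visit $0$ only at their ends. So there are arbitrarily long paths from $0$ that do not return to $0$.

Let $M$ have as orthonormal basis all such paths of length at most $l$, including the empty path. Set $M_ap=\tau\,ap$ when $ap$ is a basis path, and $M_ap=0$ otherwise. For small $\tau\ne0$, this representation is reachable and lies in $B$. We have $\dim M_0=1$, while $|M|\to\infty$ as $l\to\infty$. So (11) excludes every finite $k$. ∎

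## 6. Proof of Corollary 3

We use two standard facts, due to Amitsur and Cohn and recalled in [DV, §2]. First, the free skew field consists of rational expressions modulo agreement on matrices. Second, elements $\pi_1,\dots,\pi_N$ of a skew field generate a free skew field freely if $A(\pi)$ is invertible for every square polynomial matrix $A(z)$ that is invertible over the free skew field in $z$.

Let $\mathbb F$ be the free skew field in $x$, and let $\mathbb K\subset\mathbb F^G$ be generated by $\pi$.

*Generation.* The polynomial matrices $P_i(L(x))$ and $Q_i(L(x))$ are invertible at $\xi$, hence over $\mathbb F$. Put $T=\bigoplus_i1_{W_i}\otimes P_i(L(x))$. Using our fixed identification of $\ell^2(G)$, define a homomorphism
$$\Theta:\mathbb F\to M_{|G|}(\mathbb F),\qquad\Theta(f)=T^{-1}\operatorname{diag}\bigl(f(g\cdot x)\bigr)_{g\in G}\,T.$$
By (6), $\Theta(x^r)=\iota(\pi)^r$ has entries in $\mathbb K$. The preimage of $M_{|G|}(\mathbb K)$ is a skew subfield, so it is all of $\mathbb F$. For invariant $f$, the entry of $\Theta(f)$ at vertex $0$ is $f$. Hence $\mathbb F^G=\mathbb K$.

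*Freeness.* Suppose $A(z)$ is invertible over the free skew field but $A(\pi)$ is not. Then $A(\pi)c=0$ for a column $c$ over $\mathbb K$ with one entry equal to $1$. Choose a size $n$ in which $A$ has an invertible value and fixed expressions in $x$ for the entries of $c$ are generically defined.

For generic $x\in M_n^d$, these expressions are defined at $\tilde x$, and so at $\iota(\pi(x))$. They are therefore defined at $\iota(z)$ for generic $z\in M_n^N$. Their values there commute with $U$. Restricting $A(\pi(\iota(z)))\,c(\iota(z))=0$ to the fixed space gives $A(z)\,c_0(R(z))=0$, by Lemma 8(i). One block of $c_0(R(z))$ is the identity. So $A(z)$ is generically singular, a contradiction. ∎

## 7. Two examples

**Two variables.** For $S_2$, the quiver has a loop labelled $u$ at each of its two vertices and an arrow labelled $v$ in each direction. So $\pi=(u,v^2,vuv)$ and $H=1\oplus z_2$. Formula (7) says that $F(z_1,z_2,z_3)$ is the upper left block of $f$ evaluated at
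$$u=\begin{bmatrix}z_1&0\\0&z_2^{-1}z_3\end{bmatrix},\qquad v=\begin{bmatrix}0&z_2\\1&0\end{bmatrix}.$$
For the biball $\{\|x^1\|<1,\ \|x^2\|<1\}$, the set $D$ consists of the triples $(a,bc,ba'c)$ with $b,c$ invertible and $\left\|\left[\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right]\right\|<1$.

**Three variables.** Let $\omega=e^{2\pi i/3}$ and put
$$u=x^1+x^2+x^3,\qquad s=x^1+\omega x^2+\omega^2x^3,\qquad t=x^1+\omega^2x^2+\omega x^3.$$
Write $\langle\varphi\rangle=\varphi(u,s,t)+\varphi(u,t,s)$, $\kappa=st-ts$ and $\Delta=s^3-t^3$. Up to scalars, the construction for $S_3$ gives the thirteen polynomials
$$u,\ \langle st\rangle,\ \langle s^3\rangle,\ \langle sut\rangle,\ \langle sus^2\rangle,\ \langle s^2us\rangle,\ \langle s^2t^2\rangle,\ \langle s^2ut^2\rangle,\ \langle s^2ts^2\rangle,\ \kappa\Delta,\ \Delta\kappa,\ \Delta^2,\ \Delta u\Delta.$$
Here $\mathcal X$ is the set where $\Delta$ and $\left[\begin{smallmatrix}\langle st\rangle&\langle s^3\rangle\\\langle s^3\rangle&\langle s^2t^2\rangle\end{smallmatrix}\right]$ are invertible. By Theorem 2, twelve invariant functions do not suffice on any nonempty symmetric basic set.
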